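\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{C_\lambda}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A short proof of generic zero entropy]
{A short proof that generic continuous Lebesgue measure-preserving
interval maps have zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobok, \v Cin\v c, Oprocha and Troubetzkoy proved that zero
measure-theoretic entropy defines a dense $G_\delta$ set of continuous
Lebesgue measure-preserving interval maps. We give a short proof that
uses only Baire's theorem and textbook properties of entropy. We
replace a given map by a continuous function that is nearly a step
function, and compose the latter with its own distribution function.
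The result preserves Lebesgue measure and almost permutes the
intervals of a dyadic partition. The same device also proves their
theorem on nowhere monotonicity and level sets.
\end{abstract}

\maketitle

\section{Introduction}

The first theorem asserting that a typical measure-preserving system
has zero entropy is Rokhlin's \cite{Ro}, which concerns automorphisms
of a Lebesgue space in the weak topology. Katok and Stepin \cite{KS}
obtained its counterpart for volume-preserving homeomorphisms in
dimension at least two. The phenomenon persists without invertibility.
Parry \cite{Pa} found it among monotone circle maps of degree two that
preserve Lebesgue measure, and Friedland and Weiss \cite{FrWe} treated
maps with more branches.

Let $\lambda$ be Lebesgue measure on $I:=[0,1]$, and let $\rho$ be the
uniform distance between real functions on $I$. The continuous maps
$f\colon I\to I$ that preserve $\lambda$ form a complete metric space
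$(\Cl,\rho)$. We write $h_\lambda(f)$ for the entropy of $f$ with
respect to $\lambda$, and call a property \emph{generic} if it holds on
a dense $G_\delta$ subset of $\Cl$. Our aim is a short, self-contained
proof of the following theorem of Bobok, \v Cin\v c, Oprocha and
Troubetzkoy.

\begin{theorem}[{\cite[Theorem 1]{BCOT}}]\label{thm1}
The maps $f\in\Cl$ with $h_\lambda(f)=0$ form a dense $G_\delta$
subset of $\Cl$.
\end{theorem}

The $G_\delta$ property comes from a standard semicontinuity argument,
here as in \cite{BCOT}. The difficulty is density, and \cite{BCOT}
takes it from earlier papers. One can use either the density of maps
with prescribed positive entropy \cite[Proposition 24]{BT}, or the
density of maps for which almost every point is periodic
\cite[Theorem 2]{BCOT1}. Recently Maga and Szepessy \cite{MS} proved
that even the lower permutation entropy vanishes generically, which
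gives another route to density. Their argument starts from the density
of piecewise affine maps in $\Cl$, due to Bobok \cite{B}, and uses the
Bandt--Keller--Pompe theorem and Rokhlin's entropy formula.

We need none of these results, because we do not perturb inside $\Cl$.
We approximate $f$ freely by a real function $u$, and return to $\Cl$
through the formula
\[
\widehat u(x):=\lambda\{y\in I: u(y)\le u(x)\}.
\]
This at most doubles the distance to $f$. If $u$ is nearly a step
function with distinct steps of equal width, then $\widehat u$ sorts
the steps by height, so it nearly permutes them. Its entropy with
respect to the partition into steps is therefore small. Control of
this one partition is all that Baire's theorem requires.

The ingredients are classical. The map $\widehat u$ is the probability
integral transform of $u$, and it is the measure-preserving factor in
Ryff's factorization of a function through its monotone rearrangement
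\cite{Ry}; see also \cite{Br}. Approximation of a conservative map by
permutations of small cells is familiar from Katok and Stepin
\cite{KS} and Lax \cite{La}. Chou and Nguyen \cite{CN} approximated
measurable measure-preserving maps of $I$ almost everywhere by
piecewise affine members of $\Cl$. Our contribution is to combine the
transform with step functions in the uniform topology.

The same formula also yields the second theorem of \cite{BCOT}, whose
terminology comes from Bruckner and Garg \cite{BrGa}. A map $f\in\Cl$
is of \emph{nonmonotonic type} if its upper and lower derivatives are
$+\infty$ and $-\infty$, respectively, at every point of $I$. Its level
sets are \emph{normal} if, for some countable set $E\subset(0,1)$,
\begin{itemize}
\item[(i)] $f^{-1}(c)$ is nonempty and perfect for
$c\in(0,1)\setminus E$;
\item[(ii)] $f^{-1}(0)$ and $f^{-1}(1)$ are singletons;
\item[(iii)] for $c\in E$, the set $f^{-1}(c)$ consists of a nonempty
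perfect set and one isolated point.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2]{BCOT}}]\label{thm2}
A generic $f\in\Cl$ is of nonmonotonic type and has normal level sets.
\end{theorem}

Together the two theorems give the contrast observed in \cite{BCOT}.

\begin{corollary}
A generic $f\in\Cl$ is one-to-one on a set of full measure, although
$f^{-1}(c)$ is uncountable for every $c\in(0,1)$.
\end{corollary}

\begin{proof}
A measure-preserving map of a Lebesgue space with zero entropy is
invertible modulo null sets \cite[Corollary 4.14.3]{Wal}, and a
nonempty perfect subset of $I$ is uncountable. Now apply
Theorems~\ref{thm1} and~\ref{thm2}.
\end{proof}

For generic invertibility in other spaces of measure-preserving maps,
see Eisner \cite{Ei} and Akin and Weiss \cite{AW}.

Section~\ref{sec:1} contains the whole proof of Theorem~\ref{thm1}.
Section~\ref{sec:2} is needed only for Theorem~\ref{thm2}.

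\section{Proof of Theorem~\ref{thm1}}\label{sec:1}

Let $\cP_k$ be the partition of $I$ into $2^k$ intervals of equal
length. For $f\in\Cl$, a finite partition $\cP$ and $n\ge1$, put
\[
H_n(f,\cP):=-\sum_{A\in\cP\vee f^{-1}\cP\vee\dots\vee f^{-(n-1)}\cP}
\lambda(A)\log\lambda(A),
\]
with $0\log0=0$, and let $h(f,\cP):=\lim_n H_n(f,\cP)/n$. We use two
textbook facts \cite[Theorems 4.12, 4.14 and 4.22]{Wal}:
\begin{gather}
h(f,\cP)=\inf_{n\ge1}\bigl(H_{n+1}(f,\cP)-H_n(f,\cP)\bigr),
\label{e:inf}\\
h(f,\cP_k)\nearrow h_\lambda(f)\quad\text{as }k\to\infty.
\label{e:gen}
\end{gather}
The difference in \eqref{e:inf} is the conditional entropy of $\cP$
given $f^{-1}\cP\vee\dots\vee f^{-n}\cP$. For $k\ge1$ define
\[
U_k:=\{f\in\Cl: h(f,\cP_k)<1/k\}.
\]

\begin{lemma}\label{l:open}
Each $U_k$ is open in $\Cl$.
\end{lemma}

\begin{proof}
Let $f_m\to f$ in $\Cl$, so that $f_m^i\to f^i$ pointwise for each $i$.
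Since $f$ preserves $\lambda$, the $f$-orbit of almost every $x$ avoids
the endpoints of the intervals of $\cP_k$. For such $x$ and fixed $i$,
the points $f_m^i(x)$ and $f^i(x)$ lie in the same interval once $m$ is
large. Dominated convergence gives $H_n(f_m,\cP_k)\to H_n(f,\cP_k)$ for
every $n$. By \eqref{e:inf}, $h(\,\cdot\,,\cP_k)$ is thus an infimum of
continuous functions, and $U_k$ is open.
\end{proof}

\begin{lemma}\label{l:hat}
Let $u\colon I\to\mathbb R$ be continuous with finite level sets. Then
$\widehat u\in\Cl$, and $\rho(\widehat u,f)\le2\rho(u,f)$ for every
$f\in\Cl$.
\end{lemma}

\begin{proof}
We have $\widehat u=\psi\circ u$, where $\psi(c):=\lambda\{u\le c\}$.
The function $\psi$ is continuous because level sets are null, and it
is strictly increasing on $u(I)$ because $u$ is continuous. Hence it is
an increasing homeomorphism of $u(I)$ onto $I$. For $c\in u(I)$ we get
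$\lambda\{\widehat u\le\psi(c)\}=\lambda\{u\le c\}=\psi(c)$, so
$\widehat u\in\Cl$. If $\delta:=\rho(u,f)$ and $x\in I$, then
\[
\{f\le f(x)-2\delta\}\subset\{u\le u(x)\}\subset\{f\le f(x)+2\delta\}.
\]
As $f$ preserves $\lambda$, taking measures gives
$f(x)-2\delta\le\widehat u(x)\le f(x)+2\delta$.
\end{proof}

\begin{proposition}\label{p:dense}
Each $U_k$ is dense in $\Cl$.
\end{proposition}

\begin{proof}
Fix $f\in\Cl$ and $\eps>0$. Take $N=2^\ell$, with $\ell\ge k$, so large
that $f$ varies by less than $\eps$ on each interval
$J_i:=[i/N,(i+1)/N]$, $0\le i<N$. Choose \emph{distinct} real numbers
$c_0,\dots,c_N$ with $|c_i-f(i/N)|<\eps$. For $m\ge1$ define
\begin{equation}\label{e:um}
u_m\Bigl(\frac{i+t}{N}\Bigr):=(1-t^m)\,c_i+t^m c_{i+1}
\qquad(0\le i<N,\ 0\le t\le1).
\end{equation}
This function is continuous, it is strictly monotone on each $J_i$, and
$\rho(u_m,f)<2\eps$. By Lemma~\ref{l:hat}, the map $g_m:=\widehat{u_m}$
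belongs to $\Cl$ and $\rho(g_m,f)<4\eps$. We show that $g_m\in U_k$ for
large $m$.

For $0\le i<N$ let $\sigma(i):=\#\{0\le j<N: c_j<c_i\}$. Fix
$x=(i+t)/N$ with $0<t<1$, and write
\[
g_m(x)=\sum_{j=0}^{N-1}\lambda\{y\in J_j: u_m(y)\le u_m(x)\}.
\]
The term $j=i$ does not depend on $m$: it is $t/N$ if $c_i<c_{i+1}$,
and $(1-t)/N$ otherwise. If $j\ne i$, then
$u_m(y)-u_m(x)\to c_j-c_i\ne0$ for every $y$ interior to $J_j$. So the
$j$th term tends to $1/N$ if $c_j<c_i$, and to $0$ otherwise.
Consequently $g_m(x)$ converges to an interior point of
$J_{\sigma(i)}$. By dominated convergence,
\[
\lim_{m\to\infty}\lambda(J_i\cap g_m^{-1}J_j)=
\begin{cases}1/N&\text{if }j=\sigma(i),\\0&\text{otherwise.}\end{cases}
\]
Hence $H_2(g_m,\cP_\ell)\to\log N$, while $H_1(g_m,\cP_\ell)=\log N$.
Now \eqref{e:gen} and \eqref{e:inf} give
\[
h(g_m,\cP_k)\le h(g_m,\cP_\ell)\le H_2(g_m,\cP_\ell)-\log N
\longrightarrow0.\qedhere
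\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{e:gen} we have
$\{f\in\Cl:h_\lambda(f)=0\}=\bigcap_{k\ge1}U_k$. Each $U_k$ is open and
dense, so Baire's theorem applies.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec:2}

The category argument and the passage from nonmonotonic type to level
sets follow Bruckner and Garg \cite{BrGa}. Lemma~\ref{l:hat} replaces
the window perturbations used in \cite{BCOT}.

Write $g[x,y]:=(g(y)-g(x))/(y-x)$. For $n\ge1$ let $V_n$ consist of the
maps $g\in\Cl$ such that for every $x\in I$ there are
$s,t\in I\setminus\{x\}$ with $g[x,s]<-n$ and $g[x,t]>n$.

\begin{lemma}\label{l:V}
Each $V_n$ is open and dense in $\Cl$.
\end{lemma}

\begin{proof}
Points $s,t$ that work for a pair $(g,x)$ work for all nearby pairs.
Since $I$ is compact, $V_n$ is open.

Fix $f\in\Cl$ and $\eps>0$. Choose a continuous piecewise affine
function $p$ with $\rho(p,f)<\eps$, and then $N$ such that $p$ varies
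by less than $\eps/8$ on each $J_i=[i/N,(i+1)/N]$. Let $z$ be the
zigzag of period $\tau:=1/(mN)$ that linearly interpolates the values
$0,1,0,-1,0$ at $0,\tau/4,\tau/2,3\tau/4,\tau$. Take the integer $m>8n$
so large that $u:=p+\eps z$ has no zero slope. By Lemma~\ref{l:hat},
$g:=\widehat u\in\Cl$ and $\rho(g,f)<4\eps$.

Suppose that $a,b\in J_i$ and $z(b)-z(a)\ge1/2$. The values of $z$ on
$J_i$ are uniformly distributed over $[-1,1]$, so the set
\[
\{y\in J_i: z(a)+1/8\le z(y)\le z(b)-1/8\}
\]
has measure at least $1/(8N)$. On this set $u(a)<u(y)<u(b)$. Therefore
$g(b)-g(a)\ge1/(8N)$. It follows that whenever $x,y\in J_i$ satisfy
\begin{equation}\label{e:y}
|y-x|\le\tau\quad\text{and}\quad|z(y)-z(x)|\ge1/2,
\end{equation}
the quotient $g[x,y]$ has the sign of $z[x,y]$, and its modulus is at
least $m/8>n$.

For each $x\in J_i$, both signs occur among the points $y\in J_i$
satisfying \eqref{e:y}. If $|z(x)|>1/2$, take the nearest zero of $z$
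on each side of $x$. If $|z(x)|\le1/2$, one of the intervals
$[x-\tau,x]$ and $[x,x+\tau]$ lies in $J_i$; take in it a point where
$z=1$ and a point where $z=-1$. Thus $g\in V_n$.
\end{proof}

For disjoint nondegenerate closed intervals $K,L\subset I$ with dyadic
rational endpoints, let $W_{K,L}$ consist of the maps $g\in\Cl$ with
\[
\{\min\nolimits_K g,\ \max\nolimits_K g\}\cap
\{\min\nolimits_L g,\ \max\nolimits_L g\}=\emptyset.
\]

\begin{lemma}\label{l:W}
Each $W_{K,L}$ is open and dense in $\Cl$.
\end{lemma}

\begin{proof}
Openness is clear. Given $f$ and $\eps$, form $u_1$ as in \eqref{e:um},
with $N$ so large that $K$ and $L$ are unions of intervals $J_i$. The
extrema of $u_1$ on $K$ and on $L$ are attained at points $i/N$, where
its values are distinct. The map $\widehat{u_1}$ is a strictly
increasing function of $u_1$, so it belongs to $W_{K,L}$. It is within
$4\eps$ of $f$.
\end{proof}

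\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemmas~\ref{l:V} and~\ref{l:W}, a generic $g$ lies in all the sets
$V_n$ and $W_{K,L}$. An inequality $|g[x,y]|>n$ forces $|y-x|<1/n$, so
$g$ is of nonmonotonic type.

Every local extreme value of $g$ is its maximum or minimum on some
interval with dyadic endpoints. So there are only countably many such
values; let $E$ be the set of those in $(0,1)$. Since $g$ lies in every
$W_{K,L}$, distinct points of local extremum have distinct values. As
$g$ is onto, this proves (ii).

We claim that $x$ is isolated in its level set if and only if it is a
point of local extremum. If $x$ is isolated, then $g-g(x)$ has a
constant sign near $x$ on each side of $x$ in $I$. Opposite signs would
make $g[x,y]$ of constant sign for $y$ near $x$, which nonmonotonic
type excludes. So $x$ is a point of local extremum. Conversely, let $x$
be such a point. Any other point of its level set close enough to $x$
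would be a second point of local extremum with the same value. So $x$
is isolated.

The claim proves (i). It also shows that for $c\in E$ the set
$g^{-1}(c)$ has exactly one isolated point $x$, so that
$g^{-1}(c)\setminus\{x\}$ is closed and has no isolated points. If this
set were empty, the local extremum at $x$ would be global, by the
intermediate value theorem. That contradicts $0<c<1$, and (iii)
follows.
\end{proof}

\end{document}
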